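\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Prof}{\mathbf{Prof}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\TrR}{\mathsf{Tr}_R}
\newcommand{\TrL}{\mathsf{Tr}_L}

\title{Coherence and its failure for traced categories in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle Selinger's coherence conjectures for traced monoidal categories
without a braiding. Reading a right trace as a $2$-morphism in $\Prof$, as
proposed by Hu and Vicary, we prove that its axioms are complete for planar
isotopy, and that the free right traced category consists of the diagrams with
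no clockwise cycle. For planar traced categories, which have a trace on each
side, the conjecture is false: we give an equation in six boxes which holds up
to isotopy but is not derivable. No finite list of further equations restores
coherence. The conjecture for spacial traced categories also fails, and a planar
traced category need not embed in a pivotal category.
\end{abstract}

\section{Introduction}

A string diagram records how some processes are wired together, and forgets the
order in which the connections were made. A \emph{coherence theorem} says that
nothing is lost in this way: two terms with the same diagram are provably equal.
A \emph{trace} enriches the notation with loops, by leading an output back to an
input. When wires are not allowed to cross, the loop can pass on either side of
the diagram, so there are two operations:
\[
  \TrR^X\colon \C(A\otimes X,B\otimes X)\to\C(A,B),
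  \qquad
  \TrL^X\colon \C(X\otimes A,X\otimes B)\to\C(A,B).
\]
Selinger \cite[\S\S~5.1--5.4]{Sel} axiomatised \emph{right traced} categories,
which have the first operation, and \emph{planar traced} and \emph{spacial
traced} categories, which have both. In each case he conjectured a coherence
theorem, and he suggested that the axioms should be extended if they turned out
to be incomplete.

In this article we decide all three conjectures. The one for right traced
categories is true (Theorem~\ref{thm:coherence}), and we also determine which
diagrams occur (Theorem~\ref{thm:free}). The other two are false, and for planar
traced categories no finite extension of the axioms is complete
(Theorem~\ref{thm:failure}).

Our starting point is the idea of Hu and Vicary \cite{HV} that a trace is a
$2$-morphism in $\Prof$, the bicategory of profunctors, where it sits alongside
the unit and counit of the adjunction induced by the tensor product. These three
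$2$-morphisms account for three of the four ways in which an oriented wire can
turn back during a sideways sweep of a diagram. We can therefore evaluate a
diagram in $\Prof$, without reference to any term, provided that the sweep avoids
the fourth. Such a sweep is described by a system of paths which cross all wires
in the same direction, and any two systems are related by elementary moves. With
traces on both sides, the same paths provide an invariant of terms that no small
equation can change.

\subsection{Related work}

Coherence for monoidal categories in terms of diagrams is due to Joyal and Street
\cite{JS}. Traces were introduced by Joyal, Street and Verity \cite{JSV}, whose
Int construction embeds a balanced traced category in one with duals. This reduces
coherence for traces to coherence for duals, but the construction uses a braiding.
Corollary~\ref{cor:int} shows that it has no counterpart for planar traced
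categories. We know of no earlier proof or refutation of the three conjectures.

Hu and Vicary \cite{HV} characterise Cauchy complete right traced categories as
traced pseudomonoids in $\Prof$, using the internal string diagrams of
\cite{BDSV}. They apply this to $*$-autonomous categories, and do not consider
completeness for isotopy. The use of coends to describe diagrams with an irregular
boundary is also developed by Rom\'an \cite{Rom}. Our surgery on paths is a directed
version of an argument of Hatcher \cite{Hat}. Lemma~\ref{lem:reach} is a form of
the usual duality between directed cycles and directed cuts in a plane graph, as
used for example in \cite{KNK}.

\subsection{Outline}

Section~\ref{sec:background} fixes our conventions for diagrams and profunctors.
Section~\ref{sec:right} proves coherence for right traces and describes the free
right traced category. Section~\ref{sec:planar} treats traces on both sides: coherence
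holds when all cycles have the same orientation, and fails in general. The axioms
are listed in Appendix~\ref{sec:axioms}.

\section{Diagrams and profunctors}\label{sec:background}

\subsection{Terms and diagrams}

All monoidal categories are taken to be strict. We write $UV$ for the tensor
product of objects, and often $U$ for $\id_U$.

A \emph{signature} consists of wire labels and box labels, each box label having
an input word and an output word of wire labels. \emph{Right terms} are built from
box labels and identities by $\circ$, $\otimes$ and $\TrR$. \emph{Planar terms}
may also use $\TrL$. An \emph{instance} of an equation is obtained by substituting
words for wire labels and terms for box labels. A \emph{derivation} is a sequence
of steps, each replacing a subterm which is one side of an instance by the other side.

\begin{definition}
  A \emph{diagram} is drawn in a rectangle, its \emph{frame}, whose sides are
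  called north, south, west and east. It consists of finitely many disjoint
  labelled \emph{boxes} and disjoint labelled oriented \emph{wires}. A box is a
  rectangle embedded with its orientation preserved. It has its own four sides,
  and need not be upright. A wire is either closed, or runs from the north side of
  the frame or the south side of a box to the south side of the frame or the north
  side of a box. Inputs and outputs are listed from west to east, and the wire
  labels agree with the types of the boxes. Diagrams are \emph{isotopic} if they
  are related by an ambient isotopy which preserves each side of the frame.
\end{definition}

Everything is piecewise linear, and isotopies may rotate boxes. We draw the diagram
of a term from north to south, with each subterm in a frame of its own. These frames
have pairwise disjoint boundaries, and wires enter them only on the north side and
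leave only on the south side. The loop of a right trace returns on the east, and
that of a left trace on the west. An equation is \emph{valid} if its sides have
isotopic diagrams. The axioms of right and planar traced categories are valid.

A \emph{region} is a component of the complement of the boxes and wires. A
\emph{cycle} is a closed wire, or a directed closed walk along wires which visits
each box at most once. It determines a simple closed curve, which is clockwise or
anticlockwise. The right trace of an identity wire is anticlockwise.

\begin{definition}
  A path is \emph{positive} if it avoids the boxes, except perhaps at its end, and
  meets wires only by crossing them from their right to their left, as an eastward
  path crosses a southward wire.
\end{definition}

For example, the north and south sides of the frame of a subterm, traversed
eastwards, are positive paths.

\subsection{The trace as a 2-morphism}

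Let $\C$ be a small right traced category. We compose profunctors
$\C^{\mathrm{op}}\times\C\to\mathbf{Set}$ in diagrammatic order, so that
$(PQ)(S,T)=\int^M P(S,M)\times Q(M,T)$, and write $1$ for the Hom-profunctor.
Elements of a composite are written as tuples. For an object $X$, put
\[
  X^+(S,T)=\C(SX,T),\qquad X^-(S,T)=\C(S,TX).
\]
The Yoneda lemma gives identifications
\[
  (UV)^+=U^+V^+,\qquad (UV)^-=V^-U^-,\qquad (U^+V^-)(S,T)=\C(SU,TV).
\]
We use three $2$-morphisms:
\begin{align*}
  \eta_X&\colon 1\Rightarrow X^+X^-, & f&\mapsto f\otimes X,\\
  \varepsilon_X&\colon X^-X^+\Rightarrow 1, & (f,g)&\mapsto g\circ f,\\
  \tau_X&\colon X^+X^-\Rightarrow 1, & f&\mapsto\TrR^X(f).
\end{align*}
They are the unit, counit and trace of \cite{HV}, with one leg fixed at $X$.
Naturality of $\tau_X$ is the tightening axiom.

Let $w$ be a word in letters $X^\pm$. A \emph{matching} on $w$ is a non-crossing
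partition of its letters into pairs of the form $\{X^+,X^-\}$. Cancelling adjacent
matched pairs one after another, by $\varepsilon$ or $\tau$, gives a $2$-morphism
$w\Rightarrow1$, which we call \emph{contraction}. By the interchange law in
$\Prof$, the order of the cancellations does not matter.

\begin{lemma}\label{lem:prof}
  The following hold.
  \begin{enumerate}
    \item For a word $U$, the nested contraction of $U^-U^+$ is composition, and
      that of $U^+U^-$ is $\TrR^U$.
    \item $(X^+\varepsilon_X)\circ(\eta_XX^+)=\id$ and
      $(\varepsilon_XX^-)\circ(X^-\eta_X)=\id$.
    \item Applying $Z\otimes-$ to every component of a tuple defines a map
      $w(S,T)\to w(ZS,ZT)$, and these maps commute with contraction.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The first half of (1) follows from the identifications above, and the second
  is the vanishing axiom. Part (2) states the triangle equations for the two
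  profunctors associated with the functor $-\otimes X$. In (3), functoriality of
  $Z\otimes-$ shows that the map is well defined and commutes with $\varepsilon$.
  It commutes with $\tau$ by the superposing axiom.
\end{proof}

\section{Right traced categories are coherent}\label{sec:right}

In this section, wires and boxes are labelled by objects and morphisms of a small
right traced category $\C$.

\subsection{Tethers}

\begin{definition}
  A \emph{tether} of a box is an embedded positive path from the west side of the
  frame to the west side of the box. A \emph{blank box} has no wires and is labelled
  $\id_I$; its tether is also called blank. A \emph{tethering} of a diagram consists
  of finitely many additional blank boxes and one tether for every box, such that the
  tethers are disjoint and every closed wire meets a tether.
\end{definition}

All positive crossings of a closed wire go the same way. Hence a tether meets a
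closed wire exactly when its box lies inside that wire, and the last condition
survives any change of tethers which keeps the boxes fixed.

Consider a tethered diagram with inputs $A$ and outputs $B$, and number the tethers
from north to south along the frame. Suppose that the $i$th tether crosses wires
labelled by the word $W_i$ and ends at a box labelled $f_i$. Thicken the tether and
its box into a single box, attached to the west side of the frame and labelled
\[
  g_i=W_i\otimes f_i\colon U_i\to V_i.
\]
The rest of the frame is a disc containing only disjoint arcs of wire. Walk
anticlockwise around this disc from the north-east corner, writing $X^-$ where a wire
labelled $X$ enters it and $X^+$ where one leaves. The result is the word
\[
  w=A^-\;U_1^+V_1^-\;\cdots\;U_n^+V_n^-\;B^+,
\]
and the arcs define a matching on $w$. We have $\id_A\in A^-(A,I)$,
$g_i\in(U_i^+V_i^-)(I,I)$ and $\id_B\in B^+(I,B)$.

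\begin{definition}
  The \emph{value} of the tethered diagram is the morphism in $\C(A,B)$ obtained by
  contracting the element $\xi=(\id_A,g_1,\dots,g_n,\id_B)\in w(A,B)$.
\end{definition}

\subsection{Moving tethers}

\begin{lemma}\label{lem:blank}
  Adding a blank tether to a tethering does not change the value.
\end{lemma}

\begin{proof}
  A blank tether which crosses no wire has no effect. We extend it across one wire
  at a time. Crossing a wire labelled $X$ inserts two adjacent letters $[X^+X^-]$
  into $w$, and applies $\eta_X$ to $\xi$ at that position. It also cuts one arc of
  the matching in two, so that each new letter is matched with the old end of opposite
  sign. Since the new matching is non-crossing, these four letters occur in one of
  the orders
  \[
    X^-\,[X^+X^-]\,X^+,\qquad [X^+X^-]\,X^+X^-,\qquad X^+X^-\,[X^+X^-].
  \]
  The letters between two consecutive ones of the four lie under an arc of the old
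  or the new matching, and are matched among themselves. Contract them first. In
  each order, one new letter is then cancelled against its old neighbour by
  $\varepsilon_X$. By Lemma~\ref{lem:prof}(2) this undoes $\eta_X$, and what remains
  is the old contraction.
\end{proof}

\begin{lemma}\label{lem:exchange}
  Let $x$ be a point of a tether, not on a wire, and let $p$ be the part of that
  tether before $x$. Let $q$ be an embedded positive path from the west side of the
  frame to $x$, meeting the tethers only at $x$. Replacing $p$ by $q$ does not change
  the value.
\end{lemma}

\begin{proof}
  Thicken the part of the tether after $x$, together with its box, into a single
  box $v$ labelled $g\colon Y\to Z$. This changes neither value, and now $x$ is on
  the west side of $v$. The roles of $p$ and $q$ are symmetric, so suppose that $p$
  starts north of $q$. Let $p$ and $q$ cross the words $U$ and $V$, and let $\Delta$
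  be the disc which they bound with the west side of the frame. By
  Lemma~\ref{lem:blank}, we may keep the unused path in each tethering as a blank
  tether, stopping just short of $x$. Let $\mu$ be the part of $w$ contributed by the
  other tethers inside $\Delta$.

  \emph{Suppose that $v$ is outside $\Delta$.} The relevant parts of the two words are
  \[
    U^+Y^+Z^-\,[U^-\mu V^+]\,V^-
    \qquad\text{and}\qquad
    U^+\,[U^-\mu V^+]\,Y^+Z^-V^-.
  \]
  The bracketed letters are the ends of the arcs in $\Delta$. In both words they are
  matched among themselves in the same way, and contract to the same morphism
  $h\colon U\to V$. This leaves the elements
  \[
    (h\otimes Z)\circ(U\otimes g)
    \qquad\text{and}\qquad
    (V\otimes g)\circ(h\otimes Y)
  \]
  of $((UY)^+(VZ)^-)(I,I)$. They are equal, and the remaining matchings agree.

  \emph{Suppose that $v$ is inside $\Delta$.} Add two more blank tethers inside
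  $\Delta$. The first runs just to the right of $p$ and then along the south side
  of $v$, crossing $UZ$. The second runs just to the left of $q$ and then along the
  north side of $v$, crossing $VY$. The relevant parts of the two words become
  \begin{gather*}
    (UY)^+(UZ)^-\;(UZ)^+\,[(UZ)^-\mu(VY)^+]\,(VY)^-\;V^+V^-,\\
    U^+U^-\;(UZ)^+\,[(UZ)^-\mu(VY)^+]\,(VY)^-\;(VY)^+(VZ)^-.
  \end{gather*}
  Every arc in $\Delta$ with an end on $p$, $q$ or $v$ now runs directly to one of
  the new tethers. So the bracketed letters are again matched among themselves, and
  contract to the same morphism $h\colon UZ\to VY$ in both words. Next contract the
  short arcs between the new tethers and $p$, $q$, $v$. By Lemma~\ref{lem:prof}(1),
  this leaves the elements
  \[
    \TrR^Y\bigl(h\circ(U\otimes g)\bigr)
    \qquad\text{and}\qquad
    \TrR^Z\bigl((V\otimes g)\circ h\bigr)
  \]
  of $(U^+V^-)(I,I)$. They are equal by the sliding axiom, and the matchings outside
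  $\Delta$ agree.
\end{proof}

\begin{proposition}\label{prop:independent}
  All tetherings of a diagram have the same value.
\end{proposition}

\begin{proof}
  Let $T$ and $T'$ be tetherings. After a small perturbation, each avoids the blank
  boxes of the other, and their tethers meet in finitely many transverse crossings,
  none on a wire. Suppose that a tether $q'$ of $T'$ meets $T$. Let $x$ be the first
  such point along $q'$, lying on a tether $p$ of $T$. By Lemma~\ref{lem:exchange},
  we may replace the part of $p$ before $x$ by the part of $q'$ before $x$. Push this
  new part slightly off $q'$, to the side on which $p$ leaves $x$. The crossing at $x$
  disappears, and no crossing is created, because the tethers of $T'$ are disjoint.

  By induction we may assume that $T$ and $T'$ are disjoint. By Lemma~\ref{lem:blank},
  we may add the blank tethers of each to the other. Lemma~\ref{lem:exchange}, with
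  $x$ at the end of a tether, then exchanges the remaining tethers one at a time.
\end{proof}

We can thus speak of the value of any diagram which admits a tethering. An isotopy
carries a tethering along without changing $w$, $\xi$ or the matching, so isotopic
diagrams have the same value.

\subsection{Coherence}

\begin{proposition}\label{prop:terms}
  The diagram of a right term admits a tethering, and its value is the morphism
  denoted by the term.
\end{proposition}

\begin{proof}
  We argue by induction on the term. An identity needs no tether, and a single box
  has a straight one. In both cases the claim follows from Lemma~\ref{lem:prof}(1).

  For a composite through $B$, take tetherings of the two parts and add a blank
  tether running between them across $B$. Its contribution to $\xi$ is
  $(\id_B,\id_B)\in B^+(I,B)\times B^-(B,I)$. The word, the element and the matching
  are then the concatenations of those of the two parts, so the value is the
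  composite of their values.

  Let $D$ have value $h\colon A\to B$. A new wire $X$ on the east surrounds $w$ by a
  matched pair $X^-,X^+$. Contracting $w$ first gives
  $(\id_{AX},h,\id_{BX})$, which contracts to $h\otimes X$. For a new wire $X$ on
  the west, prolong every tether across it. The pieces of this wire give adjacent
  pairs $X^-X^+$, whose cancellation leaves $X\otimes\xi$. By
  Lemma~\ref{lem:prof}(3), the value is $X\otimes h$. A general tensor product is
  isotopic to a composite $(B\otimes D')\circ(D\otimes A')$, so this case follows.

  Finally, let $D$ have value $h\colon AX\to BX$. Tether its right trace using a
  tethering of $D$, together with blank tethers along the north and south sides of
  $D$. These meet any new closed wire. The word of $D$ occurs in the middle of the
  new word, and contracting it leaves
  \[
    (\id_A,h,\id_B)\in\bigl(A^-\;A^+X^+X^-B^-\;B^+\bigr)(A,B).
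  \]
  The remaining matching pairs $A^-$ with $A^+$, $X^+$ with $X^-$, and $B^-$ with
  $B^+$. The value is therefore $\TrR^X(h)$.
\end{proof}

\begin{theorem}\label{thm:coherence}
  An equation between right terms follows from the axioms of right traced categories
  if and only if its two sides have isotopic diagrams.
\end{theorem}

\begin{proof}
  The axioms are valid. For the converse, let $\C$ be the category of right terms
  modulo the axioms. By Proposition~\ref{prop:terms}, each term is equal in $\C$ to
  the value of its diagram. By Proposition~\ref{prop:independent}, that value depends
  only on the isotopy class.
\end{proof}

\subsection{The free right traced category}

\begin{lemma}\label{lem:reach}
  In a diagram with no clockwise cycle, every region can be reached from the west
  side of the frame by a positive path.
\end{lemma}

\begin{proof}
  The regions meeting the frame are reached by walking along its north or south side.
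  Suppose that some region is unreachable, and consider the wires which have an
  unreachable region on exactly one side. That side must be the right. With the boxes
  shrunk to points, these wires form the boundary of the union of the unreachable
  regions. They thus form a closed $1$-chain, with winding number $-1$ about any point
  in such a region. This chain is a sum of cycles, and one of them must be clockwise.
\end{proof}

\begin{theorem}\label{thm:free}
  For a diagram $D$ over a signature, the following are equivalent:
  \begin{enumerate}
    \item $D$ is isotopic to the diagram of a right term;
    \item $D$ admits a tethering;
    \item $D$ has no clockwise cycle.
  \end{enumerate}
  Hence the isotopy classes of diagrams with no clockwise cycle form the free right
  traced category on the signature.
\end{theorem}

\begin{proof}
  Proposition~\ref{prop:terms} shows that (1) implies (2). For the converse, compute
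  the value of $D$ in the right traced category of all diagrams up to isotopy. Picture
  an element of $w(S,T)$ by stacking its components from north to south and bending
  the distinguished wire of each letter to the east. The coend relations preserve
  this picture up to isotopy, and $\varepsilon$ and $\tau$ each join two neighbouring
  ends. Contracting $\xi$ therefore joins the thickened boxes according to the
  matching. This recovers $D$, because disjoint arcs in a disc are determined up to
  isotopy by their ends. The computation uses only the operations of a right traced
  category, which gives (1).

  A positive path cannot enter a clockwise cycle. The west side of any box on such a
  cycle lies inside it, and a clockwise closed wire cannot meet a tether. So (2)
  implies (3).

  Assume (3), put a blank box inside every closed wire, and tether the boxes one at a
  time. Lemma~\ref{lem:reach} gives a positive path to the next box, which we make
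  embedded by deleting loops. If it meets the earlier tethers, let $x$ be the last
  such point. Replace its part before $x$ by a parallel copy of the tether through
  $x$, on the side on which the path leaves $x$. This proves (2). The last assertion
  follows from Theorem~\ref{thm:coherence}.
\end{proof}

By reflection, both theorems hold for left traces, with anticlockwise in place of
clockwise.

\section{On planar traced categories}\label{sec:planar}

\subsection{Cycles of one orientation}

We first show that a counterexample must contain cycles of both orientations.

\begin{proposition}
  Suppose that two planar terms have isotopic diagrams, in which all cycles have the
  same orientation. Then they are equal by the axioms of planar traced categories.
\end{proposition}

\begin{proof}
  By symmetry, assume that there is no clockwise cycle. By
  Theorem~\ref{thm:coherence}, it suffices to rewrite each term as a right term. By
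  induction and vanishing, we need only treat $\TrL^X(u)$, where $X$ is a single wire
  and $u\colon XA\to XB$ is a right term.

  The west region of $\TrL^X(u)$ is formed by joining the regions of $u$ just east of
  the input $X$ and just east of the output $X$. By Lemma~\ref{lem:reach}, there is
  an embedded positive path in $u$ from one of these two places to the west side of
  $u$. Let it cross the word $V$.

  If it starts beside the input, it cuts off the north-west corner of $u$, and all
  wires of $V$ point into that corner. So the diagram of $u$ is isotopic to
  $(g\otimes XB)\circ(X\otimes h)$, for subdiagrams $g\colon XV\to I$ and
  $h\colon A\to VXB$. By Theorem~\ref{thm:free} these are given by right terms, and by
  Theorem~\ref{thm:coherence} the factorisation is derivable. Tightening, superposing
  and pivoting give
  \[
    \TrL^X(u)=\bigl(\TrL^X(g\otimes X)\otimes B\bigr)\circ h
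             =\bigl(\TrR^V(V\otimes g)\otimes B\bigr)\circ h.
  \]
  If it starts beside the output, we obtain in the same way
  $u=(X\otimes h)\circ(g\otimes XA)$ with $g\colon I\to XV$, and then
  $\TrL^X(u)=h\circ(\TrR^V(V\otimes g)\otimes A)$.
\end{proof}

\subsection{Ladders}

\begin{definition}
  For $k\geq1$, the \emph{ladder} $D_k\colon AA'\to BB'$ has the boxes
  \begin{align*}
    l&\colon AX_0\to BX_k, &
    m_i&\colon P_iX_i\to Q_iX_{i-1}, &
    s_i&\colon I\to P'_iP_i,\\
    r&\colon Y_0A'\to Y_kB', &
    n_i&\colon Y_iP'_i\to Y_{i-1}Q'_i, &
    t_i&\colon Q'_iQ_i\to I,
  \end{align*}
  for $1\leq i\leq k$, and exactly one wire with each label. It is drawn as in
  Figure~\ref{fig:ladder}, with $l$ and $r$ upright and all other boxes upside down.
\end{definition}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,
  b/.style={draw,minimum width=7mm,minimum height=5mm,inner sep=1pt},
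  w/.style={font=\scriptsize,inner sep=1.5pt}]
  \node[b] (l) at (0,0) {$l$};        \node[b] (r) at (9,0) {$r$};
  \node[b] (m1) at (2.6,1.6) {$m_1$}; \node[b] (m2) at (2.6,-1.6) {$m_2$};
  \node[b] (n1) at (6.4,1.6) {$n_1$}; \node[b] (n2) at (6.4,-1.6) {$n_2$};
  \node[b] (t1) at (4.5,2.7) {$t_1$}; \node[b] (s1) at (4.5,0.5) {$s_1$};
  \node[b] (t2) at (4.5,-0.5) {$t_2$};\node[b] (s2) at (4.5,-2.7) {$s_2$};
  \draw[->] (-0.15,3.8) -- node[w,left]{$A$} (-0.15,0.25);
  \draw[->] (-0.15,-0.25) -- node[w,left]{$B$} (-0.15,-3.8);
  \draw[->] (9.15,3.8) -- node[w,right]{$A'$} (9.15,0.25);
  \draw[->] (9.15,-0.25) -- node[w,right]{$B'$} (9.15,-3.8);
  \draw[->] (l.300) .. controls (0.2,-3.2) and (2.4,-3.2) ..
    node[w,below left]{$X_2$} (m2.240);
  \draw[->] (m2.120) -- node[w,left]{$X_1$} (m1.240);
  \draw[->] (m1.120) .. controls (2.4,3.2) and (0.2,3.2) ..
    node[w,above left]{$X_0$} (l.60);
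  \draw[->] (r.240) .. controls (8.8,-3.2) and (6.6,-3.2) ..
    node[w,below right]{$Y_2$} (n2.300);
  \draw[->] (n2.60) -- node[w,right]{$Y_1$} (n1.300);
  \draw[->] (n1.60) .. controls (6.6,3.2) and (8.8,3.2) ..
    node[w,above right]{$Y_0$} (r.120);
  \foreach \i in {1,2}{
    \draw[->] (s\i.120) -- node[w,below]{$P_{\i}$} (m\i.300);
    \draw[->] (s\i.60) -- node[w,below]{$P'_{\i}$} (n\i.240);
    \draw[->] (m\i.60) -- node[w,above]{$Q_{\i}$} (t\i.240);
    \draw[->] (n\i.120) -- node[w,above]{$Q'_{\i}$} (t\i.300);}
  \begin{scope}[blue]
    \node at (-1,0) {$W$};     \node at (10,0) {$E$};
    \node at (4.5,3.5) {$N$};  \node at (4.5,-3.5) {$S$};
    \node at (4.5,1.6) {$F_1$};\node at (3.4,0) {$F_2$};
    \node at (4.5,-1.6) {$F_3$};
  \end{scope}
\end{tikzpicture}
\caption{The ladder $D_2$.}\label{fig:ladder}
\end{figure}

The ladder has two cycles: an anticlockwise one through $l$ and the $m_i$, and a
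clockwise one through $r$ and the $n_i$. We call the boxes $t_1,s_1,\dots,t_k,s_k$
its \emph{rungs}, numbered from $1$ to $2k$ in this order. Let $W$ and $E$ be the
west and east regions. Let $N=F_0,F_1,\dots,F_{2k}=S$ be the middle regions, so that
rung $j$ lies between $F_{j-1}$ and $F_j$.

A positive path cannot leave the interior of the first cycle, or enter that of the
second. Its other possible crossings are
\begin{equation}\label{eq:moves}
  \begin{gathered}
    W\xrightarrow{A}N\xrightarrow{A'}E,\qquad
    W\xrightarrow{B}S\xrightarrow{B'}E,\\
    F_{2i-2}\xrightarrow{Q'_i}F_{2i-1}\xrightarrow{P_i}F_{2i},\qquad
    F_{2i}\xrightarrow{P'_i}F_{2i-1}\xrightarrow{Q_i}F_{2i-2}.
  \end{gathered}
\end{equation}
In particular, it cannot enter $W$ or leave $E$.

\begin{definition}
  A \emph{southward passage} is an embedded positive path from $N$ to $S$ which meets
  $N\cup S$ only in an initial and a final segment. A \emph{northward passage} is
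  such a path from $S$ to $N$.
\end{definition}

\begin{lemma}\label{lem:passage}
  A passage visits each of $F_1,\dots,F_{2k-1}$ exactly once. A northward and a
  southward passage intersect in each of these regions.
\end{lemma}

\begin{proof}
  A passage can visit only the regions $F_j$. Suppose that it crosses some wire twice.
  Its part between two successive crossings of that wire, together with the segment
  of wire joining them, is a simple closed curve. All crossings of the wire have the
  same direction, so, as in the Poincar\'e--Bendixson argument, the two ends of the
  passage lie on opposite sides of this curve. But they can be joined through $W$
  without meeting it. Hence no wire is crossed twice. By \eqref{eq:moves}, the passage
  never steps back, which proves the first claim.

  For $0<j<2k$, the region $F_j$ is a disc. Each of its two rungs contributes a western
  and an eastern wire to its boundary. By \eqref{eq:moves}, one passage joins the
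  north-eastern wire to the south-western wire, and the other joins the remaining
  two. Their ends alternate around the disc, so they intersect.
\end{proof}

A \emph{term for $D_k$} is a planar term whose diagram is isotopic to $D_k$. The frame
of a subterm \emph{carries} a passage if its north or south side contains one. We call
the term \emph{northward} or \emph{southward} if some such frame carries a passage in
that direction. Since the wires of $D_k$ have distinct labels, this property depends
only on the input and output words of the subterms.

\begin{lemma}\label{lem:direction}
  A term for $D_k$ has disjoint subterms $u$ and $v$, containing $l$ and $r$
  respectively, with the following properties:
  \begin{enumerate}
    \item if $t_1$ is not in $u$, the frame of $u$ carries a northward passage;
    \item if $t_1$ is not in $v$, the frame of $v$ carries a southward passage;
    \item if $s_k$ is not in $u$, the frame of $u$ carries a southward passage;
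    \item if $s_k$ is not in $v$, the frame of $v$ carries a northward passage.
  \end{enumerate}
  Every term for $D_k$ has exactly one direction, and both directions occur.
\end{lemma}

\begin{proof}
  If a subterm contains $r$, the south side of its frame crosses $B'$, so its east
  side lies in $E$. Such a subterm cannot be a right trace over a non-empty word:
  a westward path across the returning wires would be a positive path leaving $E$.
  Similarly, a subterm containing $l$ has its west side in $W$, and cannot be a left
  trace over a non-empty word.

  The smallest subterm containing both $l$ and $r$ is a composite or tensor product
  of a subterm $u$ containing $l$ and a subterm $v$ containing $r$. We have just seen
  that no larger subterm is a trace over a non-empty word, and no other operation
  creates a cycle. So the cycle through $l$ lies within $u$, and the cycle through
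  $r$ lies within $v$.

  The north and south sides of the frame of $u$ cross $A$ and $B$ respectively. As
  $W$ cannot be entered, these are their first crossings. Likewise, the north and
  south sides of the frame of $v$ have $A'$ and $B'$ as their last crossings. Under
  the four hypotheses we find, respectively, that
  \begin{enumerate}
    \item the south side of $u$ crosses $B$ and later $Q_1$, so it goes from $S$ to $N$;
    \item the south side of $v$ crosses $Q'_1$ and later $B'$, so it goes from $N$ to $S$;
    \item the north side of $u$ crosses $A$ and later $P_k$, so it goes from $N$ to $S$;
    \item the north side of $v$ crosses $P'_k$ and later $A'$, so it goes from $S$ to $N$.
  \end{enumerate}
  Since $t_1$ cannot lie in both $u$ and $v$, the term has a direction. It cannot
  have both, by Lemma~\ref{lem:passage}, because the north and south sides of all its
  frames are disjoint embedded paths.

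  Finally, a passage in either direction extends to an embedded positive path from
  the west side to the east side of $D_k$. This path cuts $D_k$ into two diagrams,
  each containing just one of the cycles. By Theorem~\ref{thm:free} and its
  reflection, both are diagrams of terms. Their composite is a term for $D_k$ with
  the chosen direction.
\end{proof}

\subsection{No finite axiomatisation}

We say that a valid equation has \emph{size} $d$ if the diagram of either side has
$d$ boxes.

\begin{lemma}\label{lem:size}
  Suppose that one step, using a valid equation of size $d$, turns a northward term
  $e$ for $D_k$ into a southward term $e'$. Then $d\geq2k-2$. If $k=1$, then $d\geq4$.
\end{lemma}

\begin{proof}
  In the drawing of $e$, the step takes place in a disc $\Delta_0$. Its contents are
  obtained from the diagram of the equation by replacing wires with parallel bundles,
  possibly empty, and filling the $d$ boxes with diagrams of terms. Call these $d$
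  boxes $\Delta_1,\dots,\Delta_d$. Every box of $D_k$ in $\Delta_0$ lies in one of them.

  The isotopy between the two sides of the equation lets us draw $e'$ on the same
  picture, with the same discs $\Delta_0,\dots,\Delta_d$. The frames of the surrounding
  context, and those of the substituted terms and their subterms, are shared by $e$
  and $e'$. The boundary of any other frame lies in
  \[
    \Omega=\Delta_0\setminus(\Delta_1\cup\dots\cup\Delta_d).
  \]
  A shared frame cannot carry a passage, since one of the terms would then have both
  directions. So $\Omega$ contains a northward passage and a southward passage.

  Let $2\leq j\leq2k-1$. By Lemma~\ref{lem:passage}, these passages meet in $F_{j-1}$
  and in $F_j$. Their parts between the two meeting points form a closed curve
  $\Gamma_j$ in $\Omega$. It lies in the open disc made up of $F_{j-1}$, $F_j$,
  rung $j$ and the two wires of that rung, and it crosses each of these wires once.
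  So $\Gamma_j$ has winding number $\pm1$ about rung $j$, and $0$ about every other
  box. It follows that rung $j$ lies in the disc $\Delta_0$, and hence in some
  $\Delta_i$ with $i\geq1$. The winding number of $\Gamma_j$ is constant on
  $\Delta_i$, which therefore contains no other rung. Thus $d\geq2k-2$.

  Now let $k=1$, and let $u,v$ and $u',v'$ be the subterms of $e$ and $e'$ given by
  Lemma~\ref{lem:direction}. As $e$ is not southward, $s_1$ is in $u$ and $t_1$ is in
  $v$. As $e'$ is not northward, $t_1$ is in $u'$ and $s_1$ is in $v'$. By the same
  lemma all four frames carry passages, so their boundaries lie in $\Omega$. The boxes
  $l,s_1,t_1,r$ therefore lie in $\Delta_0$. Any two of them are separated by the frame
  of $u$ or of $u'$, so they lie in four different discs $\Delta_i$.
\end{proof}

We can write down the two terms for $D_1$ explicitly. Dropping the subscript from
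$m,n,s,t,P,P',Q,Q'$, put
\begin{align*}
  f &=\TrR^{X_0}\bigl((BP'\otimes m)\circ(B\otimes s\otimes X_1)\circ l\bigr)
     &&\colon A\to BP'Q,\\
  f'&=\TrL^{Y_1}\bigl(r\circ(Y_0\otimes t\otimes A')\circ(n\otimes QA')\bigr)
     &&\colon P'QA'\to B',\\
  g'&=\TrL^{Y_0}\bigl((n\otimes PB')\circ(Y_1\otimes s\otimes B')\circ r\bigr)
     &&\colon A'\to Q'PB',\\
  g &=\TrR^{X_1}\bigl(l\circ(A\otimes t\otimes X_0)\circ(AQ'\otimes m)\bigr)
     &&\colon AQ'P\to B,
\end{align*}
and consider the equation
\begin{equation}\label{eq:six}
  (B\otimes f')\circ(f\otimes A')=(g\otimes B')\circ(A\otimes g').
\end{equation}

\begin{theorem}\label{thm:failure}
  Coherence fails for planar traced and for spacial traced categories. More precisely:
  \begin{enumerate}
    \item Equation~\eqref{eq:six} is valid, but follows neither from the axioms of
      planar traced categories nor from those of spacial traced categories.
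    \item For every $d$, there is a valid equation between planar terms which does not
      follow from the valid equations of size at most $d$. In particular, no finite
      set of equations is sound and complete for planar isotopy.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Both sides of \eqref{eq:six} join the same ports as $D_1$. Regard the outside of
  the frame as one more vertex. We then have a connected graph on the sphere, whose
  embedding is determined by the cyclic order of the ports at each vertex. So both
  sides are terms for $D_1$, and the equation is valid.

  The left side is northward, because the output word of $f$ contains $P'Q$. The right
  side is southward, because the output word of $g'$ contains $Q'P$. The planar traced
  axioms, in the form given in Appendix~\ref{sec:axioms}, are valid and have size at
  most $3$. By Lemma~\ref{lem:size}, no step using them changes the direction of a term
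  for $D_1$.

  The two further axioms of spacial traced categories only move or rewrite a subterm
  of type $I\to I$. Every box and wire of $D_1$ is connected to the frame, so such a
  subterm has an empty diagram. These steps thus change neither the diagram nor the
  non-empty input and output words of subterms, and they too preserve the direction.
  This proves (1). The spacial conjecture concerns isomorphism of diagrams, which
  isotopy implies, so it fails as well.

  For (2), choose $k$ with $2k-2>d$. Lemma~\ref{lem:direction} provides a northward
  and a southward term for $D_k$, and the equation between them is valid. Every term
  in a derivation of it from valid equations is a term for $D_k$, so some step turns a
  northward term into a southward one. By Lemma~\ref{lem:size}, that step uses an
  equation of size greater than $d$.
\end{proof}

A pivotal category is planar traced, with traces defined by its dualities, and
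isotopic diagrams denote equal morphisms in it \cite[Chapter~2]{TV}. So
\eqref{eq:six} holds in every pivotal category, and we obtain the following.

\begin{corollary}\label{cor:int}
  The free planar traced category on the six boxes of $D_1$ admits no faithful strong
  monoidal functor to a pivotal category which preserves both traces.
\end{corollary}

\appendix
\section{Traced categories without a braiding}\label{sec:axioms}

We take the axioms of a strict monoidal category to be the associativity and unit
laws for $\circ$ and $\otimes$, together with $\id_U\otimes\id_V=\id_{UV}$ and
\begin{gather*}
  f\otimes g=(f\otimes\id)\circ(\id\otimes g)=(\id\otimes g)\circ(f\otimes\id),\\
  U\otimes(g\circ f)=(U\otimes g)\circ(U\otimes f),\qquad
  (g\circ f)\otimes U=(g\otimes U)\circ(f\otimes U).
\end{gather*}
The displayed equations are equivalent to the usual interchange law. The following
definitions are those of \cite[\S~5]{Sel}.

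\begin{definition}
  A \emph{right traced category} is a monoidal category with operations
  $\TrR^X\colon\C(AX,BX)\to\C(A,B)$ satisfying, whenever the types match,
  \begin{align*}
    \TrR^X\bigl((g\otimes X)\circ h\circ(f\otimes X)\bigr)&=g\circ\TrR^X(h)\circ f
      &&\text{(tightening)},\\
    \TrR^Y\bigl((B\otimes g)\circ h\bigr)&=\TrR^X\bigl(h\circ(A\otimes g)\bigr)
      &&\text{(sliding, $g\colon X\to Y$)},\\
    \TrR^I(h)=h,\qquad \TrR^{XY}(h)&=\TrR^X\bigl(\TrR^Y(h)\bigr)
      &&\text{(vanishing)},\\
    \TrR^X(g\otimes h)&=g\otimes\TrR^X(h)
      &&\text{(superposing)}.
  \end{align*}
  A \emph{left trace} satisfies the mirror images of these equations.
\end{definition}

\begin{definition}
  A \emph{planar traced category} has a right trace and a left trace such that
  \begin{align*}
    \TrR^X\bigl(\TrL^Y(h)\bigr)&=\TrL^Y\bigl(\TrR^X(h)\bigr)
      &&\text{for }h\colon YAX\to YBX,\\
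    \TrR^B(B\otimes g)&=\TrL^A(g\otimes A)
      &&\text{for }g\colon I\to AB\text{ and for }g\colon AB\to I.
  \end{align*}
  The equations on the second line are the \emph{pivoting} axioms. The category is
  \emph{spacial traced} if moreover $A\otimes h=h\otimes A$ for all $h\colon I\to I$,
  and $\TrL^A(f)=\TrR^A(f)$ for all $f\colon A\to A$.
\end{definition}

\end{document}
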